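\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathbf X}}

\begin{document}

\title[A short proof of the stability of self-similar solutions]
{A short proof of the stability of self-similar solutions of 1D cubic
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guti\'errez and Vega constructed modified wave operators for the
equation
$$
 iv_t+v_{xx}+\frac{v}{2t}(|v|^2-A)=0,\qquad A\in\R,
$$
around small self-similar solutions associated with singular vortex
filaments. We give a short proof of their theorem. The one difficult
Duhamel integral is computed, up to an absolutely convergent
remainder, by applying the product rule to an explicit function. No
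asymptotic expansion of the profile and no weighted inequalities are
needed. As a result, the asymptotic state only has to lie in
$L^1\cap L^2$, and the rate of convergence improves from
$t^{-\gamma/4}$, $\gamma<1$, to $t^{-1/4}$.
\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

This paper is concerned with perturbations of the self-similar
solutions
$$
 u_f(t,x)=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\,
 f\left(\frac{x}{\sqrt t}\right),\qquad x\in\R,\quad t>0,
$$
of the cubic Schr\"odinger equation
\begin{equation}\label{equ}
 iu_t+u_{xx}+\frac u2\left(|u|^2-\frac At\right)=0,\qquad A\in\R.
\end{equation}
The profile $f$ can be any solution of
\begin{equation}\label{eqf}
 f''+i\frac x2f'+\frac f2(|f|^2-A)=0.
\end{equation}
Every such $f$ is bounded, and $|f|$ has limits $|f|_{\pm\infty}$ at
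$\pm\infty$ (see Lemma~\ref{profile}). When the two limits agree, we
call their value $|f|_\infty$.

The interest of these solutions lies in vortex dynamics. Hasimoto's
transformation \cite{Has} relates (\ref{equ}) to the binormal flow
$\X_t=\X_x\times\X_{xx}$, a model for the motion of a vortex filament.
The functions $u_f$ correspond to smooth filaments that form in finite
time a corner \cite{GRV} or a pair of logarithmic spirals \cite{GV1}.
Recent accounts of the subject are given in \cite{BV3} and \cite{DMV}.

The pseudo-conformal transformation
$$
 u(t,x)=\mathcal Tv(t,x)=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\,
 \bar v\left(\frac1t,\frac xt\right)
$$
sends the singular time $t=0$ to infinity. It turns (\ref{equ}) into
\begin{equation}\label{eqv}
 iv_t+v_{xx}+\frac{v}{2t}(|v|^2-A)=0,
\end{equation}
and $u_f$ into $v_f(t,x)=\bar f(x/\sqrt t)$. Given an asymptotic state
$u_+$, the problem is to find a solution of (\ref{eqv}) which, as
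$t\to\infty$, approaches
\begin{equation}\label{tildev}
 \tilde v_f=v_f+e^{i\frac\alpha2\log t}e^{it\partial_x^2}u_+,
 \qquad \alpha=2|f|_\infty^2-A.
\end{equation}

For small constant profiles, Banica and Vega \cite[Theorem~1.2]{BV1}
solved this problem for $u_+$ small in $L^1\cap L^2$, with an error
$\mathcal O(t^{-1/4})$. Much more is now known in that case; see
\cite{BV2} for asymptotic completeness and \cite{Gue} for a concise
treatment of the stability of the corner.

Non-constant profiles were treated by Guti\'errez and Vega
\cite[Theorem~1.2]{GV2}. For $0<\gamma<1$, and $f$ small with
$|f|_{-\infty}=|f|_{+\infty}$, they take $u_+$ small in
$L^1\cap L^2(\langle x\rangle^\gamma dx)$ and obtain an error
$\mathcal O(t^{-\gamma/4})$. The same rate holds in $H^1$ if
$\partial_xu_+$ also belongs to that space. The obstacle is the
conjugate term of the linearized equation, whose coefficient $v_f^2/2t$
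depends on $x$ and is not integrable in time. In \cite{GV2}, $v_f^2$ is
replaced by the leading term of its expansion at infinity, taken from
\cite{GV1}. That term is then converted into a Fourier multiplier by
passing to the far-field approximation of the free wave and back. The
resulting pieces are controlled with $A_2$-weighted bounds for
Calder\'on--Zygmund operators, an oscillatory integral estimate and
Pitt's inequality. We know of no other proof for non-constant profiles.

Our purpose is to show that none of these steps is needed. Once they
are removed, the weight and the loss in the rate disappear as well.

\begin{theorem}\label{T1}
There is an absolute constant $b>0$ with the following property. Let
$0<\gamma\le1$ and $A\in\R$, and let $f$ solve (\ref{eqf}), with
$|f|_{-\infty}=|f|_{+\infty}$ and
$\|f\|_{L^\infty}\le B_0:=b\sqrt\gamma$. Then there is
$\varepsilon_0=\varepsilon_0(f)>0$ such that, whenever $t_0>0$ and
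\begin{equation}\label{small}
 t_0^{-1/2}\|u_+\|_{L^1}+t_0^{-1/4}\|u_+\|_{L^2}\le\varepsilon_0,
\end{equation}
the following statements hold.
\begin{itemize}
\item[{\it i)}] Equation (\ref{eqv}) has a solution $v$ on
$[t_0,\infty)$ with
\begin{equation}\label{class}
 v-\tilde v_f\in\mathcal C([t_0,\infty),L^2(\R))\cap
 L^4([t_0,\infty),L^\infty(\R))
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{rate}
 \|(v-\tilde v_f)(t)\|_{L^2}+
 \|v-\tilde v_f\|_{L^4((t,\infty),L^\infty)}=\mathcal O(t^{-1/4}).
\end{equation}
\item[{\it ii)}] It is the only solution satisfying (\ref{class}) and
$\|(v-\tilde v_f)(t)\|_{L^2}=\mathcal O(t^{-\gamma/4})$.
\item[{\it iii)}] If also $\partial_xu_+\in L^1$, of any size, then
$(v-\tilde v_f)(t)\in H^1$ for all $t\ge t_0$, and
$\|(v-\tilde v_f)(t)\|_{H^1}=\mathcal O(t^{-1/4})$.
\end{itemize}
\end{theorem}

Solutions are understood in the sense of distributions. Since the
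weighted $L^2$ norm dominates the unweighted one, Theorem~\ref{T1}
contains \cite[Theorem~1.2]{GV2}. Undoing the pseudo-conformal
transformation, we get a solution $u=\mathcal Tv$ of (\ref{equ}) on
$(0,1/t_0]$ such that $u-\mathcal T\tilde v_f$ is $\mathcal O(t^{1/4})$
in $L^2$ and in $L^4((0,t),L^\infty)$ as $t\to0$.

\begin{remark}
Uniqueness has to be understood with a decay condition, because $v=v_f$
satisfies (\ref{class}) for every $u_+\in L^2$. In \cite{GV2} it is
obtained in a small ball of functions for which the left-hand side of
(\ref{rate}) is $\mathcal O(t^{-\gamma/4})$. The class in part ii)
contains that ball.
\end{remark}

The new step is Lemma~\ref{key}. On the complex conjugate $p$ of a free
wave, the operator $t(i\partial_t+\partial_x^2)$ acts as the multiplier
$-2t\xi^2$. Its commutator with $v_f^2$ only has size $1+\sqrt t|\xi|$,
because $f'$ is bounded and \emph{$v_f$ itself solves} (\ref{eqv}). The
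Duhamel integral of $v_f^2p/t$ should therefore be close to a multiple
of
$$
 v_f^2\,(1-t\partial_x^2)^{-1}p,
$$
and one checks this by differentiating.

This is a normal form argument in the sense of Shatah \cite{Sh}.
Non-resonant terms in final state problems for Schr\"odinger equations
were removed in this spirit in \cite{MTT} and \cite{HNST}. Regularized
denominators of the type $1+ict\xi^2$ are familiar in that literature;
see for example \cite[Section~4]{MM}. The ansatz (\ref{tildev}) is that
of \cite{GV2}, and the function space and the contraction argument are
those of \cite{BV1}. The facts in Lemma~\ref{profile} are due to
\cite{GV1}; we include their short proof. The only results we quote are
the linear estimates (\ref{linear}).

In Section~\ref{construction} we prove the two lemmas and then the
theorem. The letter $C$ denotes absolute constants, and $K$ denotes
constants that may depend on $f$.\footnote{A non-zero $f$ determines
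$A$. If $f=0$, none of the constants in the proof depends on $A$.} We
write $\|\cdot\|_p$ for the norm of $L^p(\R)$.

%------------------------------------------------------------------
\section{Construction of the modified wave operators}
\label{construction}
%------------------------------------------------------------------

The scaling $v(t,x)\mapsto v(t_0t,\sqrt{t_0}\,x)$ preserves (\ref{eqv})
and $v_f$, and in (\ref{tildev}) it replaces $u_+$ by
$t_0^{i\alpha/2}u_+(\sqrt{t_0}\,\cdot)$. In view of (\ref{small}), we
may assume from now on that
$$
 t_0=1,\qquad \varepsilon:=\|u_+\|_1+\|u_+\|_2\le\varepsilon_0\le1.
$$
We write (\ref{eqv}) as $Lv+N(v)=0$, where
$$
 L=2t(i\partial_t+\partial_x^2)+\alpha,\qquad
 N(v)=(|v|^2-2|f|_\infty^2)v.
$$
For $a,\zeta\in\C$, let $G(a,\zeta)=N(a+\zeta)-N(a)$, that is,
\begin{equation}\label{G}
 G(a,\zeta)=a^2\bar\zeta+
 \left[2(|a|^2-|f|_\infty^2)+2a\bar\zeta+\bar a\zeta+|\zeta|^2\right]\zeta.
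\end{equation}
Put $U(t)=t^{i\alpha/2}e^{it\partial_x^2}$ and $w=U(t)u_+$, so that
$Lw=0$ and $\tilde v_f=v_f+w$. Since $Lv_f+N(v_f)=0$, the function
$v=\tilde v_f+z$ solves (\ref{eqv}) if and only if
\begin{equation}\label{eqz}
 Lz+G(v_f,w)+G(\tilde v_f,z)=0.
\end{equation}
By (\ref{G}), the source term is
\begin{equation}\label{source}
 G(v_f,w)=v_f^2\bar w+Pw,\qquad
 P=2(|v_f|^2-|f|_\infty^2)+2v_f\bar w+\bar v_fw+|w|^2.
\end{equation}

%------------------------------------------------------------------
\subsection{Preliminaries}
%------------------------------------------------------------------

We need only the following information on the profile.

\begin{lemma}\label{profile}
Let $f$ solve (\ref{eqf}). Then $f$ and $f'$ are bounded, and the
limits $|f|_{\pm\infty}$ exist. If they agree, then for $t>0$
\begin{equation}\label{vf}
 \|v_f(t)\|_\infty+\sqrt t\,\|\partial_xv_f(t)\|_\infty\le K,\qquad
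 \big\||v_f(t)|^2-|f|_\infty^2\big\|_2\le Kt^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying (\ref{eqf}) by $\bar f'$ and taking real parts, we see that
$|f'|^2+\frac14(|f|^2-A)^2$ is constant. Hence $f$, $f'$ and
$J=\operatorname{Im}(\bar ff')$ are bounded. Multiplying by $\bar f$
and taking imaginary parts gives $x(|f|^2)'=-4J'$. For $0<x<y$, an
integration by parts then yields
$$
 \big||f(y)|^2-|f(x)|^2\big|=4\left|\int_x^y\frac{J'(s)}{s}\,ds\right|
 \le\frac{8\|J\|_\infty}{x},
$$
and the same argument applies on the negative half-line. So the limits
exist, and $|f|^2-|f|_\infty^2\in L^2$ if they agree. The bounds
(\ref{vf}) follow by scaling.
\end{proof}

The operators $U(t)$ are unitary on $L^2$. They differ from the free
propagator by a phase, so they satisfy the dispersive and Strichartz
estimates (see \cite[Chapter~2]{Caz})
\begin{equation}\label{linear}
 \|U(t)\phi\|_\infty\le t^{-1/2}\|\phi\|_1,\qquad
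 \|U(t)\phi\|_{L^4((0,\infty),L^\infty)}\le C\|\phi\|_2.
\end{equation}
For $F\in L^1_{\rm loc}([1,\infty),L^2)$, define
$$
 DF(t)=\frac1{2i}\,U(t)\int_t^\infty U(s)^{-1}F(s)\,\frac{ds}{s}
$$
whenever the integral converges in $L^2$, possibly as an improper
integral. Since $Lz=2it\,U\partial_t(U^{-1}z)$, the problem
\begin{equation}\label{final}
 Lz+F=0,\qquad z\in\mathcal C([1,\infty),L^2),\qquad
 \lim_{t\to\infty}\|z(t)\|_2=0
\end{equation}
has a solution exactly when $DF$ is defined, and then $z=DF$. The
operator $D$ is linear and commutes with translations in $x$. By
(\ref{linear}) and Minkowski's inequality,
\begin{equation}\label{D0}
 \|DF(t)\|_2+\|DF\|_{L^4((t,\infty),L^\infty)}
 \le C\int_t^\infty\|F(s)\|_2\,\frac{ds}{s}.
\end{equation}

Let $Y$ be the Banach space of those $z\in\mathcal C([1,\infty),L^2)$
for which
$$
 \|z\|_Y=\sup_{t\ge1}\,t^{1/4}
 \left(\|z(t)\|_2+\|z\|_{L^4((t,\infty),L^\infty)}\right)<\infty.
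$$
From (\ref{D0}) we get
\begin{equation}\label{D1}
 \|DF\|_Y\le C\sup_{t\ge1}\,t^{1/4}\|F(t)\|_2.
\end{equation}
Moreover, $\int_1^\infty\|z(s)\|_\infty^2\,ds/s\le\|z\|_Y^2$ by the
Cauchy--Schwarz inequality. So if
$|F|\le(\beta^2+|z_1|^2+|z_2|^2)|z_3|$, with $\beta$ a constant and
$z_j\in Y$, then (\ref{D0}) also gives
\begin{equation}\label{D2}
 \|DF\|_Y\le C\left(\beta^2+\|z_1\|_Y^2+\|z_2\|_Y^2\right)\|z_3\|_Y.
\end{equation}

These two estimates will handle every term of (\ref{eqz}) except
$v_f^2\bar w$, whose $L^2$ norm does not decay in general. For that
term we use the next lemma.

\begin{lemma}\label{key}
Let $\phi\in L^1\cap L^2$ and $p=\overline{U(t)\phi}$. Then
$D(v_f^2p)$ is defined, and
$$
 \|D(v_f^2p)\|_Y\le K\|\phi\|_1.
$$
\end{lemma}

\begin{proof}
Let $q=(1-t\partial_x^2)^{-1}p$. Its Fourier transform in $x$ is
\begin{equation}\label{q}
 \hat q(t,\xi)=\frac{\hat p(t,\xi)}{1+t\xi^2}
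 =\frac{t^{-i\alpha/2}e^{it\xi^2}}{1+t\xi^2}\,\widehat{\bar\phi}(\xi).
\end{equation}
Thus $|\hat q|\le C\|\phi\|_1(1+t\xi^2)^{-1}$. By Plancherel's identity
and Fourier inversion,
\begin{equation}\label{qbounds}
 \|q\|_2+\sqrt t\,\|q_x\|_2\le Ct^{-1/4}\|\phi\|_1,\qquad
 \|q\|_\infty\le Ct^{-1/2}\|\phi\|_1.
\end{equation}
In particular, $\|v_f^2q\|_Y\le K\|\phi\|_1$.

Differentiating (\ref{q}), we find
$$
 \widehat{Lq}=\left(-4t\xi^2+2\alpha-\frac{2it\xi^2}{1+t\xi^2}\right)\hat q.
$$
Adding $4\hat p=(4+4t\xi^2)\hat q$ cancels the unbounded term, so
\begin{equation}\label{Lq}
 \|Lq+4p\|_2\le(6+2|\alpha|)\|q\|_2.
\end{equation}

Now let $r=L(v_f^2q)+4v_f^2p$. The function $v_f$ is smooth and
satisfies $2t(i\partial_t+\partial_x^2)v_f=-(|v_f|^2-A)v_f$. Hence, by
the product rule,
$$
 r=v_f^2(Lq+4p)+8t\,v_f(\partial_xv_f)\,q_x
 +\left[4t(\partial_xv_f)^2-2(|v_f|^2-A)v_f^2\right]q.
$$
From (\ref{vf}), (\ref{Lq}) and (\ref{qbounds}) we obtain
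$$
 \|r\|_2\le K\left(\|q\|_2+\sqrt t\,\|q_x\|_2\right)
 \le Kt^{-1/4}\|\phi\|_1,
$$
and so $\|Dr\|_Y\le K\|\phi\|_1$ by (\ref{D1}). Since $L(Dr)=-r$, the
function $\frac14(v_f^2q+Dr)\in Y$ solves (\ref{final}) with
$F=v_f^2p$. Therefore
$$
 D(v_f^2p)=\tfrac14\left(v_f^2q+Dr\right),
$$
and the lemma follows.
\end{proof}

%------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{T1}}
%------------------------------------------------------------------

{\it i) Existence.} We start with the source term (\ref{source}). We
have $\|w\|_2\le\varepsilon$ and
$\|w\|_\infty\le\varepsilon t^{-1/2}$. Together with (\ref{vf}), this
gives $\|P\|_2\le Kt^{1/4}$, and hence
$\|Pw\|_2\le K\varepsilon t^{-1/4}$. By Lemma~\ref{key} and (\ref{D1}),
\begin{equation}\label{z0}
 z_0:=D(v_f^2\bar w+Pw)\qquad\text{satisfies}\qquad
 \|z_0\|_Y\le K\varepsilon.
\end{equation}
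To solve (\ref{eqz}), we look for a fixed point of
$$
 \Phi(z)=z_0+D\,G(\tilde v_f,z)
$$
in the ball $\mathcal B=\{z\in Y:\|z\|_Y\le\rho\}$. For
$a_1,a_2\in\C$,
\begin{equation}\label{Lip}
 |N(a_1)-N(a_2)|\le2\left(|f|_\infty^2+|a_1|^2+|a_2|^2\right)|a_1-a_2|.
\end{equation}
Suppose that $b\le\rho$ and $\varepsilon_0\le\rho$. Then
$|f|_\infty\le\rho$ and $|\tilde v_f|\le2\rho$, so that
$$
 |G(\tilde v_f,z_1)-G(\tilde v_f,z_2)|
 \le C\left(\rho^2+|z_1|^2+|z_2|^2\right)|z_1-z_2|.
$$
By (\ref{D2}), for $z_1,z_2\in\mathcal B$,
\begin{equation}\label{contraction}
 \|\Phi(z_1)-\Phi(z_2)\|_Y\le C\rho^2\|z_1-z_2\|_Y
 \le\tfrac12\|z_1-z_2\|_Y,
\end{equation}
once $\rho$ is fixed as a small absolute constant. By (\ref{z0}), we
can choose $\varepsilon_0(f)$ so that $\Phi(0)=z_0$ has norm at most
$\rho/2$. Then $\Phi$ is a contraction of $\mathcal B$ into itself. If
$z$ is its fixed point, $v=\tilde v_f+z$ solves (\ref{eqv}) and
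satisfies (\ref{class}) and (\ref{rate}).

\medskip
\noindent{\it ii) Uniqueness.} Let $v_1$, $v_2$ be two solutions in the
stated class, and let $d=v_1-v_2$. Define
$$
 M(t)=\sup_{s\ge t}s^{\gamma/4}\|d(s)\|_2,\qquad
 g(t)=\sum_{j=1}^2\|(v_j-v_f)(t)\|_\infty^2.
$$
The function $M$ is bounded by hypothesis. By (\ref{class}) and
(\ref{linear}), $g\in L^2(1,\infty)$, so $g(t)/t$ is integrable. Now
$d$ solves (\ref{final}) with $F=N(v_1)-N(v_2)$, and
$|F|\le C(B_0^2+g)|d|$ by (\ref{Lip}). Hence (\ref{D0}) gives
$$
 M(t)\le\frac{CB_0^2}{\gamma}\,M(t)
 +C\int_t^\infty g(s)M(s)\,\frac{ds}{s},\qquad t\ge1.
$$
Recall that $B_0^2/\gamma=b^2$. We fix the absolute constant $b\le\rho$
so that $Cb^2\le1/2$ here. The first term on the right is then
absorbed, and Gronwall's inequality gives $M\equiv0$.

\medskip
\noindent{\it iii) The $H^1$ estimate.} We show that the translates of
$z$ are almost fixed points of $\Phi$. For $h\in\R$ and any function
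$F$, write $F^h=F(\cdot+h)$ for its translate in $x$, and
$\delta F=F^h-F$. From now on $K$ may also depend on
$\|\partial_xu_+\|_1$.

We have $\|\delta u_+\|_1\le K|h|$ and $\delta w=U(t)\delta u_+$. By
(\ref{vf}) and (\ref{linear}),
$$
 |\delta v_f|+|\delta w|\le K|h|\,t^{-1/2}.
$$
The same bound holds for $\delta(v_f^2)$ and $\delta P$, since $v_f$
and $w$ are bounded. In the identity
$$
 \delta(v_f^2\bar w+Pw)=v_f^2\,\overline{U(t)\delta u_+}
 +\left[P\,\delta w+\delta(v_f^2)\,\bar w^h+(\delta P)\,w^h\right],
$$
the bracket therefore has $L^2$ norm at most $K|h|t^{-1/4}$. Applying
Lemma~\ref{key} with $\phi=\delta u_+$ to the first term, and
(\ref{D1}) to the bracket, we get $\|\delta z_0\|_Y\le K|h|$.

Translating the equation $z=\Phi(z)$ gives
$$
 z^h-\Phi(z^h)=\delta z_0
 +D\left[G(\tilde v_f^h,z^h)-G(\tilde v_f,z^h)\right].
$$
By (\ref{G}), the last bracket is bounded pointwise by
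$$
 K|\delta\tilde v_f|\left(|z^h|+|z^h|^2\right)
 \le K|h|\left(1+|z^h|^2\right)|z^h|.
$$
Since $z^h\in\mathcal B$, (\ref{D2}) yields
$\|z^h-\Phi(z^h)\|_Y\le K|h|$. By (\ref{contraction}),
$$
 \|z^h-z\|_Y\le K|h|+\|\Phi(z^h)-\Phi(z)\|_Y
 \le K|h|+\tfrac12\|z^h-z\|_Y.
$$
Thus $\|z^h(t)-z(t)\|_2\le2K|h|t^{-1/4}$ for all $h\in\R$ and $t\ge1$.
It follows that $z(t)\in H^1$ and $\|z_x(t)\|_2\le2Kt^{-1/4}$, which
completes the proof. \qed

%------------------------------------------------------------------
\begin{thebibliography}{HNST}

\bibitem[BV1]{BV1} V.~Banica and L.~Vega, \emph{On the stability of a
singular vortex dynamics}, Comm. Math. Phys. \textbf{286} (2009),
593--627; arXiv:0802.1996.

\bibitem[BV2]{BV2} V.~Banica and L.~Vega, \emph{Scattering for 1D cubic
NLS and singular vortex dynamics}, J. Eur. Math. Soc. \textbf{14}
(2012), 209--253; arXiv:0905.0062.

\bibitem[BV3]{BV3} V.~Banica and L.~Vega, \emph{Turbulent solutions of
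the binormal flow and the 1D cubic Schr\"odinger equation},
arXiv:2412.14013.

\bibitem[Caz]{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger
equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc.,
2003.

\bibitem[DMV]{DMV} E.~Danesi, P.~Merino and L.~Vega, \emph{The binormal
flow: a toy model for turbulence}, arXiv:2610.13457.

\bibitem[Gue]{Gue} A.~Gu\'erin, \emph{On self-similar singularity
formation for the binormal flow}, arXiv:2212.08569.

\bibitem[GRV]{GRV} S.~Guti\'errez, J.~Rivas and L.~Vega,
\emph{Formation of singularities and self-similar vortex motion under
the localized induction approximation}, Comm. Partial Differential
Equations \textbf{28} (2003), 927--968.

\bibitem[GV1]{GV1} S.~Guti\'errez and L.~Vega, \emph{Self-similar
solutions of the localized induction approximation: singularity
formation}, Nonlinearity \textbf{17} (2004), 2091--2136.

\bibitem[GV2]{GV2} S.~Guti\'errez and L.~Vega, \emph{On the stability
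of self-similar solutions of 1D cubic Schr\"odinger equations}, Math.
Ann. \textbf{356} (2013), 259--300. We refer to the version
arXiv:1103.5403.

\bibitem[Has]{Has} H.~Hasimoto, \emph{A soliton on a vortex filament},
J. Fluid Mech. \textbf{51} (1972), 477--485.

\bibitem[HNST]{HNST} N.~Hayashi, P.~I.~Naumkin, A.~Shimomura and
S.~Tonegawa, \emph{Modified wave operators for nonlinear Schr\"odinger
equations in one and two dimensions}, Electron. J. Differential
Equations \textbf{2004}, No.~62, 1--16.

\bibitem[MM]{MM} S.~Masaki and H.~Miyazaki, \emph{Long range scattering
for nonlinear Schr\"odinger equations with critical homogeneous
nonlinearity}, arXiv:1612.04524.

\bibitem[MTT]{MTT} K.~Moriyama, S.~Tonegawa and Y.~Tsutsumi, \emph{Wave
operators for the nonlinear Schr\"odinger equation with a nonlinearity
of low degree in one or two space dimensions}, Commun. Contemp. Math.
\textbf{5} (2003), 983--996.

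\bibitem[Sh]{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear
Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985),
685--696.

\end{thebibliography}

\end{document}
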